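\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\TV{\mathrm{TV}}
\def\one{\mathbf{1}}

\begin{document}

\title{Sharp Finite Sample Bounds for the Equi-Energy Sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equi-energy sampler is an adaptive Monte Carlo method in which each of several chains draws proposals from the past of a hotter chain. We prove a Gaussian concentration inequality for its averages that holds for any number of levels, any burn-in times and any run length, on a general state space. If the $L+1$ limiting chains mix in time $\tau$, the variance factor is of order $\tau^{L+1}(\log\tau)^{L-1}$, and this order is optimal. We also show that the law of the $n$th sample is within $O((\log n)^{L-1}/n)$ of the target in total variation, and we find the rate at which the adaptive kernels converge in Wasserstein distance. Both rates are optimal. These results sharpen a theorem of Pillai and Smith and a bound of Atchad\'e and Wang.
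\end{abstract}
\maketitle

\section{Introduction}
Markov chain Monte Carlo algorithms with local moves can be very slow on multimodal targets. The equi-energy sampler of Kou, Zhou and Wong \cite{KZW} addresses this by running chains $X^{(L)},\dots,X^{(0)}$ with targets $\pi_L,\dots,\pi_0$, where $\pi_0$ is the distribution of interest. From time to time, level $i$ proposes a jump to a point of similar energy that level $i+1$ has already visited.

The transition kernel $K_t^{(i)}$ of level $i$ is thus random. It imitates a \emph{limiting kernel} $K_\infty^{(i)}$, whose proposals are exact draws from $\pi_{i+1}$, but in general it does not converge to that kernel in total variation. This paper determines how much of the behaviour of the limiting chains the sampler inherits after finitely many steps.

\subsection{Previous Work on Convergence of the Equi-Energy Sampler}
Ergodicity and laws of large numbers for various forms of the algorithm are proved in \cite{AJDM,HK,FMP,SFM}. A central limit theorem for two-level \emph{interacting tempering}, the variant without energy rings, is proved in \cite{FMPV}. Del Moral and Doucet \cite{DD} obtain moment bounds of order $n^{-1/2}$ and exponential estimates for a general class of interacting chains. They require the kernel to be Lipschitz in the measure that drives it, and to mix uniformly over all such measures. Conditioning on an energy ring, which may be nearly empty, is not a Lipschitz operation. Atchad\'e and Wang \cite{AW} show that the marginals of two-level interacting tempering converge at rate $n^{-1/2}$. For a different algorithm, based on importance resampling, they obtain the rate $(\log n)^{L-1}/n$.

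Our starting point is the work of Pillai and Smith \cite{PS}. They take a compact state space in $\R^m$ and make six assumptions, the main one being that each $(K_\infty^{(i)})^k$ has curvature at least $\alpha>0$ in the sense of Ollivier \cite{Oll}. Write $\hat\pi_{s,t}(f)$ for the average of $f(X^{(0)})$ over the times $t+1,\dots,t+s$. Their Theorem 7 states that, along specially chosen burn-in schedules, $K_t^{(0)}$ converges in probability to $K_\infty^{(0)}$ in Wasserstein distance, and that
\begin{equation}\label{eq:PS}
\P\big(|\hat\pi_{s,t}(f)-\pi_0f|>r\big)\le 2k\,e^{-\alpha r^2\lfloor s/2k\rfloor}+a_t
\end{equation}
for $1$-Lipschitz $f$ and $r<1/(5(k+1))$. The term $a_t$ tends to $0$ at an unspecified rate and does not decrease with the run length $s$.

\subsection{Our Contribution}
Let $\tau_i$ be the mixing time of $K_\infty^{(i)}$ and let $\tau=\max_i\tau_i$. Our main result, Theorem \ref{thm:main}, states that for every measurable $f$ with $|f|\le1$ and every $r>0$,
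\begin{equation}\label{eq:intro}
\P\big(|\hat\pi_{s,t}(f)-\pi_0f|>r\big)\le e\tau\exp\Big(-\frac{c\,r^2}{\tau_0/s+\Gamma/n}\Big),\qquad \Gamma=\tau_0\cdots\tau_L\,\log^{L-1}(e\tau).
\end{equation}
Here $n$ is the number of steps that level $1$ has taken by the end of the run. The constant $c$ depends only on $L$ and on a lower bound for the mass of an energy ring. The burn-in times are arbitrary and the dimension does not enter. The order of $\Gamma$ is optimal, including the power of the logarithm, and the prefactor $e\tau$ cannot be replaced by $\tau^{o(1)}$.

We then give the optimal rate of convergence of the kernels (Theorem \ref{thm:kernel}) and the optimal total variation rate $(\log n)^{L-1}/n$ for the marginals (Theorem \ref{thm:TV}). For two-level interacting tempering with a reversible, geometrically ergodic top chain, the latter replaces the rate $n^{-1/2}$ of \cite{AW} by $n^{-1}$. The concentration and total variation bounds cover the original ladder of \cite{KZW} on non-compact spaces, an extension posed as a problem in \cite{PS}.

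In the setting of \cite{PS}, we obtain \eqref{eq:PS} for every burn-in schedule, with $2$ in place of the factor $2k$ and $Ce^{-cnr^2}$ in place of $a_t$ (Corollary \ref{cor:PS}). Two of the six assumptions are not needed. We do add a mild positivity condition on the Metropolis proposal, which holds in all the examples of \cite{PS}. Some such condition is necessary: we give an example that satisfies the six assumptions and whose kernels do not converge.

\subsection{Paper Guide}
Section \ref{sec:prelim} fixes notation and records three known results. Section \ref{sec:conc} proves two concentration inequalities for adapted processes. Section \ref{sec:EE} contains the results on the equi-energy sampler, their proofs, and the matching examples. Section \ref{sec:disc} lists what remains open. The Appendix relates our assumptions to those of \cite{PS} and \cite{KZW}.

\section{Preliminaries}\label{sec:prelim}
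\subsection{Notation}
The state space $(\Omega,d)$ is Polish, functions are Borel, and the probability space is complete, so that the suprema below are measurable. We write $\mu f=\int f\,d\mu$, $\|\mu-\nu\|_{\TV}=\sup_A|\mu(A)-\nu(A)|$ and $\|Z\|_q=(\E|Z|^q)^{1/q}$. For a Markov kernel $K$, set
\[
\beta(K)=\sup_{x,y}\|K(x,\cdot)-K(y,\cdot)\|_{\TV},\qquad \mathcal E_K\varphi(x)=\int(\varphi(y)-\varphi(x))^2K(x,dy).
\]
The constants $c,C>0$ may change from line to line.

\subsection{Curvature and Mixing}
Let $W_d$ be the $1$-Wasserstein distance, and put $D(K,K')=\sup_xW_d(K(x,\cdot),K'(x,\cdot))$. A kernel $K$ has \emph{curvature at least $\alpha$} if $W_d(K(x,\cdot),K(y,\cdot))\le(1-\alpha)d(x,y)$ for all $x,y$. If $\Omega$ has diameter at most $1$, $K^k$ has curvature at least $\alpha$, and $f$ is $1$-Lipschitz, then
\begin{equation}\label{eq:osc}
\sup K^nf-\inf K^nf\le(1-\alpha)^{\lfloor n/k\rfloor}.
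\end{equation}
We say that a kernel $K$ with invariant law $\pi$ \emph{mixes in time} $\tau\ge1$ if
\[
\sup_x\|K^n(x,\cdot)-\pi\|_{\TV}\le2^{1-n/\tau}\qquad\text{for all }n\ge0.
\]
Such a $\tau$ exists as soon as a power of $K$ satisfies Doeblin's condition. We use the following published results.

\begin{itemize}
\item[(F1)] \cite[Theorem 1]{JSF}. Let $(Y_j)$ be a stationary Markov chain with law $\pi$ whose kernel has norm at most $\lambda<1$ on the centred functions in $L^2(\pi)$. If $\pi\psi=0$, $|\psi|\le b$ and $\pi\psi^2\le v$, then
\[
\P\Big(\frac1n\sum_{j=1}^n\psi(Y_j)\ge r\Big)\le\exp\Big(-\frac{(1-\lambda)nr^2}{4v+10br}\Big).
\]
\item[(F2)] \cite{Gol}. Two chains with kernel $K$ and initial laws $\mu,\nu$ can be coupled so that, for every $n$, they agree from time $n$ onwards with probability $1-\|\mu K^n-\nu K^n\|_{\TV}$.
\item[(F3)] \cite[Proposition 2]{BL}. Let $e_\xi(x)=e^{\mathrm i\langle\xi,x\rangle}$. For probability measures $\mu,\nu$ on $[0,1]^m$ and $h>0$,
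\[
W_d(\mu,\nu)\le\Big(\sum_{\xi\in\mathbb Z^m\setminus\{0\}}|\xi|^{-2}e^{-2|\xi|^2h}|\mu e_\xi-\nu e_\xi|^2\Big)^{1/2}+2\sqrt{2mh}.
\]
\end{itemize}

\section{Concentration for Adapted Processes}\label{sec:conc}
In this section $(X_t)$ is adapted to a filtration $(\mathcal F_t)$, and $K_t$ is an $\mathcal F_t$-measurable random kernel with
\[
\P(X_{t+1}\in\cdot\mid\mathcal F_t)=K_t(X_t,\cdot).
\]
We compare $K_t$ with a fixed kernel $K$ that has invariant law $\pi$. Throughout, $I$ is a set of $s$ consecutive times.

\subsection{Concentration inequalities}
The first inequality uses curvature.

\begin{thm}\label{thm:curv}
Let $\Omega$ have diameter at most $1$ and let $K^k$ have curvature at least $\alpha>0$. For a $1$-Lipschitz function $f$, put $g=\sum_{n\ge0}(K^nf-\pi f)$ and $\bar\delta=\frac1s\sum_{t\in I}|K_tg-Kg|(X_t)$. Then for $0<r\le1$,
\[
\P\Big(\Big|\frac1s\sum_{t\in I}f(X_t)-\pi f\Big|\ge r+3\bar\delta\Big)\le2(1+2r)\exp\Big(-\frac{\alpha sr^2}{k(1+2r)}\Big).
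\]
\end{thm}

\begin{remark}
Theorem \ref{thm:curv} takes the place of \cite[Theorem 1]{PS}, which asserts concentration about the mean at every scale when $D(K_t,K)\le\delta$. That statement needs an error term like $\bar\delta$. Take two points at distance $\delta$, let $K(x,\cdot)$ and the initial law be uniform, and let each $K_t$ be the identity. The average of $f=d(\cdot,x_0)$ then stays at distance $\delta/2$ from its mean forever.
\end{remark}

The second inequality is sensitive to the variance. It charges only for the part of the perturbation that exceeds a multiple of the local energy $\mathcal E_K\varphi$.

\begin{thm}\label{thm:offset}
Let $K$ mix in time $\tau$. Let $|\psi|\le2$, $\pi\psi=0$, $\pi\psi^2\le v$ and $0<b\le1$. There are a deterministic function $\varphi$ with $|\varphi|\le1$ and a random variable $Y$ with $\E e^Y\le2$ such that
\[
\frac1s\sum_{t\in I}\psi(X_t)\le2bv+\frac{200\tau}{bs}Y+\frac{400\tau}{s}\sum_{t\in I}\sup_\Omega\Big(|K_t\varphi-K\varphi|-\frac b4\mathcal E_K\varphi\Big)_+.
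\]
\end{thm}

Both proofs start from the Poisson equation for the unperturbed kernel, as in \cite{GO,JM}.

\subsection{Preliminary results}
The following supermartingale bound goes back to Donsker and Varadhan \cite{DV}.

\begin{lemma}\label{lem:DV}
Let $h>0$ be bounded away from $0$ and $\infty$, and let $Y_h=\sum_{t\in I}(1-K_th/h)(X_t)$. Then $\E e^{Y_h}\le\sup h/\inf h$.
\end{lemma}
\begin{proof}
Since $ze^{1-z}\le1$, the process $h(X_n)\exp\big(\sum_{\min I\le t<n}(1-K_th/h)(X_t)\big)$ is a supermartingale.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:curv} and \ref{thm:offset}}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
Let $\bar f=f-\pi f$ and $S=\frac1s\sum_{t\in I}\bar f(X_t)$. We have $g-Kg=\bar f$. By \eqref{eq:osc}, after adding a constant to $g$ we may assume $0\le g\le k/\alpha$. Put $\lambda=2r\alpha/k$ and $h=1+\lambda g$, so that $1\le h\le1+2r$ and
\[
\frac1\lambda\Big(1-\frac{K_th}{h}\Big)=\frac{\bar f-(K_t-K)g}{h}\ge\bar f-\frac{2r}{1+2r}\bar f_+-|(K_t-K)g|.
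\]
The range of $\bar f$ lies in $[-\mu,1-\mu]$ for some $\mu\in[0,1]$, so $\bar f_+\le(1-\mu)(\bar f+\mu)$ by convexity. When $S\ge0$, the average of $\bar f_+(X_t)$ is therefore at most $\frac14+S$. On the event $S\ge r+3\bar\delta$ we get
\[
\frac{Y_h}{\lambda s}\ge\frac{S-r/2}{1+2r}-\bar\delta\ge\frac{r}{2(1+2r)}.
\]
Apply Lemma \ref{lem:DV} and Markov's inequality, and repeat with $-f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:offset}]
The operator $K^n-\pi$ has norm at most $4\cdot2^{-n/\tau}$ on bounded functions and at most $2$ on $L^1(\pi)$. By interpolation its norm on $L^2(\pi)$ is at most $\sqrt8\cdot2^{-n/(2\tau)}$. Hence $G=\sum_{n\ge0}(K^n-\pi)$ has norm at most $12\tau$, both on bounded functions and on $L^2(\pi)$.

Let $\lambda=b/(100\tau)$. The map $h\mapsto\lambda G(\psi h)$ has norm at most $b/4$ on bounded functions, so the equation $h=1+\lambda G(\psi h)$ has a solution with $|h-1|\le b/3$. This solution satisfies $\|h-1\|_{L^2(\pi)}\le b\sqrt v$, and therefore
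\[
h-Kh=\lambda\psi h-\lambda\pi(\psi h),\qquad|\pi(\psi h)|=|\pi(\psi(h-1))|\le bv.
\]
Write $g=\sqrt h=1+b\varphi$. Then $|\varphi|\le1$, $\frac12\le g\le2$ and $\sup g/\inf g\le2$. Expanding the square in $\mathcal E_Kg$ gives $2g(Kg-g)=Kh-h-b^2\mathcal E_K\varphi$. It follows that
\begin{align*}
\frac{K_tg}{g}-1&=-\frac\lambda2\psi+\frac{\lambda\pi(\psi h)}{2h}+\frac bg\Big((K_t-K)\varphi-\frac b{2g}\mathcal E_K\varphi\Big)\\
&\le-\frac\lambda2\psi+\lambda bv+2b\sup_\Omega\Big(|K_t\varphi-K\varphi|-\frac b4\mathcal E_K\varphi\Big)_+.
\end{align*}
Evaluate at $X_t$, sum over $I$, divide by $\lambda s/2$, and take $Y=Y_g$.
\end{proof}

\section{The Equi-Energy Sampler}\label{sec:EE}
\subsection{The Algorithm}
Fix $L\ge1$ and $0<p<1$. Let $\pi_0,\dots,\pi_L$ be probability measures with positive densities, also denoted $\pi_i$, with respect to a common measure. Let $P_i$ be a kernel with invariant law $\pi_i$.

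Let $V:\Omega\to\R$ be the energy, and let $H(v)$ be an interval containing $v$. The \emph{energy ring} of $x$ is $R(x)=V^{-1}(H(V(x)))$. We require that $y\in R(x)$ if and only if $x\in R(y)$. This covers the fixed partitions of \cite{KZW}, the windows $H(v)=(v-\epsilon,v+\epsilon)$ of \cite{PS}, and interacting tempering, where $H\equiv\R$. For $i<L$, the acceptance probability is\footnote{This is the Metropolis--Hastings ratio that makes $\pi_i$ invariant for the limiting kernel, as intended in \cite{PS}. The two ring masses are interchanged in the formula displayed there.}
\[
\rho_i(x,y)=\min\Big(1,\frac{u_i(y)}{u_i(x)}\Big),\qquad u_i(x)=\frac{\pi_i(x)}{\pi_{i+1}(x)\,\pi_{i+1}(R(x))}.
\]
For a probability measure $\theta$, define the kernel
\[
K^{(i)}[\theta]\varphi(x)=(1-p)P_i\varphi(x)+p\,\varphi(x)+\frac p{\theta(R(x))}\int_{R(x)}\rho_i(x,y)(\varphi(y)-\varphi(x))\,\theta(dy),
\]
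where the last term is $0$ if $\theta(R(x))=0$. The limiting kernels are $K^{(i)}_\infty=K^{(i)}[\pi_{i+1}]$ for $i<L$, and $K_\infty^{(L)}=P_L$. The law $\pi_i$ is invariant for $K_\infty^{(i)}$.

Fix burn-in times $T_L\le\dots\le T_0$. Level $i$ starts at time $T_i$. Its starting point may be any function of the higher levels up to that time and of independent randomness. By time $t$ it has $n_i(t)=t-T_i+1$ samples, whose empirical measure we denote by $F_t^{(i)}$. Given the past, the levels move independently. Level $L$ uses $P_L$, and level $i<L$ uses
\[
K_t^{(i)}=K^{(i)}[F_t^{(i+1)}].
\]
The estimator is $\hat\pi_{s,t}(f)=\frac1s\sum_{j=t+1}^{t+s}f(X_j^{(0)})$.

\subsection{Main Results}

\begin{assumption}\label{ass}
There are $a>0$ and $\tau_0,\dots,\tau_L\ge1$ such that:
\begin{enumerate}
\item $\pi_i(R(x))\ge a$ for all $i$ and $x$.
\item For $i<L$, the kernel $K_\infty^{(i)}$ mixes in time $\tau_i$.
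\item $P_L$ is reversible, and $\int\mu(dx)\|P_L^n(x,\cdot)-\pi_L\|_{\TV}\le2^{1-n/\tau_L}$ for all $n$, both for $\mu=\pi_L$ and for $\mu$ the initial law of level $L$.
\end{enumerate}
\end{assumption}

Nothing is assumed about the random kernels. Item (1) is also assumed in \cite{PS}. For reversible $P_L$, item (3) holds if $\|P_L^n(x,\cdot)-\pi_L\|_{\TV}\le M(x)\lambda^n$ with $\lambda<1$ and $M$ integrable for both laws. The next proposition, proved in the Appendix, shows that the assumption holds in the two settings of interest.

\begin{prop}\label{prop:check}
Suppose that item (1) holds.
\begin{itemize}
\item[(a)] Let $\Omega\subset\R^m$ be compact with diameter at most $1$, let the $\pi_i$ have bounded Lebesgue densities, and let each $(K_\infty^{(i)})^k$ have curvature at least $\alpha>0$. Let each $P_i$ be a Metropolis--Hastings kernel whose proposal has a density $\varrho$ with
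\begin{equation}\label{eq:pos}
\inf_{x,y\in O}\varrho(x,y)>0\quad\text{for some relatively open }O\subset\Omega\text{ of positive volume}.
\end{equation}
Then items (2) and (3) hold, with constants independent of the starting points.
\item[(b)] On any $\Omega$, item (2) holds if $\pi_i/\pi_{i+1}$ is bounded and $P_i$ is $\pi_i$-irreducible for each $i<L$.
\end{itemize}
\end{prop}

In (a), only \eqref{eq:pos} is absent from \cite{PS}, and Example \ref{ex:singular} shows that it cannot simply be deleted. The assumptions of \cite{PS} on the shape of the rings and on Lipschitz continuity of the kernels are not used. The ratio in (b) is always bounded for the ladder $\pi_i\propto e^{-\beta_i\max(V,H_i)}$ of \cite{KZW}.

From now on, set
\[
\tau=\max_i\tau_i,\qquad\Lambda=\log(e\tau),\qquad A_i=\tau_i\cdots\tau_L\,\Lambda^{L-i},\qquad\Gamma=\tau_0A_1.
\]

\begin{thm}[Concentration]\label{thm:main}
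Let Assumption \ref{ass} hold. There is $c=c(a,L)>0$ such that, for all $f$ with $|f|\le1$ and all $t\ge T_0$, $s\ge1$ and $r>0$,
\[
\P\big(|\hat\pi_{s,t}(f)-\pi_0f|>r\big)\le e\tau\exp\Big(-\frac{c\,r^2}{\tau_0/s+\Gamma/(t+s-T_1)}\Big).
\]
\end{thm}

\begin{thm}[Convergence of Kernels]\label{thm:kernel}
Let Assumption \ref{ass} hold, and let $\Omega\subset\R^m$ have Euclidean diameter at most $1$. Let $t\ge T_0$ and $q\ge\max(2,\Lambda)$, and suppose that $N=n_1(t)/(qA_1)\ge2$. Then
\[
\big\|D(K_t^{(0)},K_\infty^{(0)})\big\|_q\le C(a,L,m)\cdot\begin{cases}N^{-1/2},&m=1,\\ N^{-1/2}(\log N)^{1/2},&m=2,\\ N^{-1/m},&m\ge3.\end{cases}
\]
\end{thm}

\begin{thm}[Convergence of Marginals]\label{thm:TV}
Let Assumption \ref{ass} hold. There is a constant $C$, depending only on $V,H,p$, the $\pi_i$, the $P_i$ and $\tau_L$, such that for all $t\ge T_0$, with $n=n_0(t)$,
\[
\big\|\P(X_t^{(0)}\in\cdot)-\pi_0\big\|_{\TV}\le C\,\frac{\log^{L-1}(en)}{n}.
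\]
\end{thm}

The following corollary can be compared directly with \cite[Theorem 7]{PS}.

\begin{cor}\label{cor:PS}
In the setting of Proposition \ref{prop:check}(a), there are $c,C>0$ such that the following holds for all burn-in times and starting points. For $1$-Lipschitz $f$, $t\ge T_0$, $s\ge1$ and $0<r\le\frac1{10}$,
\[
\P\big(|\hat\pi_{s,t}(f)-\pi_0f|>r\big)\le2e^{-\alpha sr^2/(2k)}+Ce^{-c(t+s-T_1)r^2}.
\]
Moreover, for each $\epsilon>0$, the probability $\P(D(K_t^{(0)},K_\infty^{(0)})>\epsilon)$ decays exponentially in $t-T_1$.
\end{cor}

\subsection{Proof sketch}
As in \cite{KZW,PS}, we argue by induction on the level. What we pass from one level to the next is a Bernstein-type inequality for a single test function. For fixed $\varphi$, the error $(K_t^{(i)}-K_\infty^{(i)})\varphi$ involves $F_t^{(i+1)}$ only through a five-parameter family of functions, whatever the state space. The variance of each of these functions is controlled by the local energy of $\varphi$. After this energy is subtracted, as Theorem \ref{thm:offset} permits, the error at time $t$ is of order $1/t$ instead of $1/\sqrt t$. Each level then costs one factor $\tau_i$, and summing $1/t$ costs one logarithm.

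The chaining and peeling arguments are standard in empirical process theory \cite{VW}. Subtracting a quadratic term inside a supremum is the ``offset'' idea of \cite{LRS}. Theorem \ref{thm:TV} has a separate proof, which traces the past samples on which $X_t^{(0)}$ depends.

\subsection{Preliminary results}
Define
\[
\ell(v)=1+\Lambda^{-1}\log_+(1/v),\qquad\Phi_\gamma(v,x)=\sqrt{x(v+x)}\;\ell(v+x)^\gamma.
\]
The function $\ell$ is nonincreasing, $\ell(vw)\le\ell(v)\ell(w)$, and both $\ell(1/\tau)$ and $\ell(1/\Lambda)$ are at most $2$. Since $\sqrt w\,\ell(w)^\gamma\le C_\gamma$ for $w\le1$, we have $\Phi_\gamma(v,x)\le C_\gamma\Phi_\gamma(v,x')$ whenever $x\le x'$.

Call a random probability measure $F$ \emph{$(x,\gamma)$-close} to $\nu$ if
\begin{equation}\label{eq:close}
\|F\psi-\nu\psi\|_q\le C\,\Phi_\gamma(v,qx)\qquad\text{whenever }q\ge\Lambda,\ |\psi|\le1,\ \nu\psi^2\le v.
\end{equation}
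This property persists when $x$ is increased. In each lemma below, the constants in the conclusion depend only on $a$, $\gamma$ and the constant in \eqref{eq:close}. The induction has $L$ steps, so the final constants depend only on $a$ and $L$.

Fix $i<L$, and write $\nu=\pi_{i+1}$, $K=K_\infty^{(i)}$ and $K[\theta]=K^{(i)}[\theta]$. For $|\varphi|\le1$, let $\mathcal C(\varphi)$ be the class of functions
\[
\one_{\{V\in J\}}\big(\min(1,u_i/w)(\varphi-c_1)-c_2\big),\qquad J\text{ an interval},\ w>0,\ |c_1|\le1,\ |c_2|\le2.
\]
They are bounded by $4$, and $\mathcal C(0)$ contains the indicators of all rings. A \emph{bracket} of width $\delta$ is a set $\{\psi:\psi^-\le\psi\le\psi^+\}$ with $|\psi^\pm|\le4$ and $\nu(\psi^+-\psi^-)\le\delta$.

\begin{lemma}[Brackets]\label{lem:bracket}
For $0<\delta\le1$, the class $\mathcal C(\varphi)$ is covered by $(C/\delta)^5$ brackets of width $\delta$, where $C$ is absolute. This holds for any probability measure in place of $\nu$.
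\end{lemma}
\begin{proof}
Write $J$ as the intersection of two half-lines. A member of the class is then a fixed Lipschitz expression in $\varphi$ and five bounded ingredients: two indicators, $\min(1,u_i/w)$, $c_1$ and $c_2$. Each ingredient ranges over a pointwise totally ordered family. Split such a family into $O(1/\delta)$ groups, on each of which the $\nu$-integral varies by at most $\delta$. The pointwise infimum and supremum of a group are monotone limits of sequences in it, so they are at distance at most $\delta$ in $L^1(\nu)$. Each choice of five groups thus gives a bracket of width $C\delta$.
\end{proof}

\begin{lemma}[Chaining]\label{lem:chain}
If $F$ is $(x,\gamma)$-close to $\nu$, then for $q\ge\Lambda$ and $v\ge qx$,
\[
\big\|\sup\{|F\psi-\nu\psi|:\psi\in\mathcal C(\varphi),\ \nu\psi^2\le v\}\big\|_q\le C\sqrt{qxv}\;\ell(v)^{\gamma+1}.
\]
\end{lemma}
\begin{proof}
Let $\delta_j=4^{-j}v$, and let $j_*$ be the largest $j$ with $\delta_j\ge qx$. For each $j\le j_*$ fix a cover by brackets of width $\min(\delta_j,1)$, and let $\psi_j^\pm$ be the endpoints of a bracket containing $\psi$. Then
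\[
|(F-\nu)\psi|\le|(F-\nu)\psi_0^-|+\sum_{j=1}^{j_*}|(F-\nu)(\psi_j^--\psi_{j-1}^-)|+|(F-\nu)(\psi_{j_*}^+-\psi_{j_*}^-)|+2\delta_{j_*}.
\]
The test functions that occur at stage $j$ are bounded by $8$ and have second moment at most $C\delta_j$. As $\psi$ varies, their number $N_j$ satisfies $\log N_j\le C\Lambda\ell(\delta_j)\le Cq_j$, where $q_j=q\,\ell(\delta_j)\ge q$. The $L^q$ norm of their maximal deviation is therefore at most
\[
CN_j^{1/q_j}\,\Phi_\gamma(C\delta_j,q_jx)\le C\sqrt{qx\delta_j}\;\ell(\delta_j)^{\gamma+1}.
\]
Sum over $j$, using $\ell(\delta_j)\le(1+2j)\ell(v)$ and $\delta_{j_*}<4qx\le4\sqrt{qxv}$.
\end{proof}

\begin{lemma}[Approximation of Kernels]\label{lem:kernel}
Let $F$ be $(x,\gamma)$-close to $\nu$, let $|\varphi|\le1$, and put $\Delta=|K[F]\varphi-K\varphi|$. For $q\ge\Lambda$ and $0<b\le1$,
\begin{align}
\big\|\sup_\Omega\Delta\big\|_q&\le C\sqrt{qx},\label{eq:plain}\\
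\Big\|\sup_\Omega\Big(\Delta-\frac b4\mathcal E_K\varphi\Big)_+\Big\|_q&\le C\,\frac{qx}b\;\ell\Big(\frac{qx}{b^2}\Big)^{3\gamma+3}.\label{eq:offset}
\end{align}
\end{lemma}
\begin{proof}
Since $\Delta\le2$, we may assume $qx\le1$. Let $Z=\sup_z|F(R(z))-\nu(R(z))|$. Lemma \ref{lem:chain} with $v=2$ gives $\|Z\|_{2q}\le C\sqrt{qx}$. On the event $Z>a/2$ we have $\Delta\le8Z^2/a^2$, so this event contributes at most $Cqx$ to either norm.

Now suppose $Z\le a/2$. For $z\in\Omega$ let
\[
\psi_z=\one_{R(z)}\big(\rho_i(z,\cdot)(\varphi-\varphi(z))-c_z\big)\in\mathcal C(\varphi),
\]
with $c_z$ chosen so that $\nu\psi_z=0$. The definition of the kernels and the inequality $\rho_i^2\le\rho_i$ give
\begin{equation}\label{eq:psiz}
\Delta(z)=\frac{p\,|F\psi_z|}{F(R(z))}\le\frac{2p}a|F\psi_z-\nu\psi_z|,\qquad\mathcal E_K\varphi(z)\ge p\,\nu\psi_z^2.
\end{equation}
Lemma \ref{lem:chain} with $v=16$ now proves \eqref{eq:plain}.

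For \eqref{eq:offset}, let $v_j=4^jqx/b^2$, and let $S_j$ be the supremum in Lemma \ref{lem:chain} for $v=v_j$. Sort the points $z$ by the size of $\nu\psi_z^2$, and use $(y-w)_+\le y^3/w^2$. The supremum in \eqref{eq:offset} is then at most
\[
\frac2aS_0+\sum_{j\ge1}\Big(\frac2aS_j-\frac b4v_{j-1}\Big)_+\le CS_0+C\sum_{j\ge1}\frac{S_j^3}{(4^jqx/b)^2}.
\]
Lemma \ref{lem:chain}, applied with $3q$ and $3v_j$, gives $\|S_j\|_{3q}\le C2^j(qx/b)\ell(v_0)^{\gamma+1}$. So the $j$th term has $L^q$ norm at most $C2^{-j}(qx/b)\ell(v_0)^{3\gamma+3}$, and the claim follows.
\end{proof}

For a set $I$ of consecutive times, all at least $T_i$, let $F_I^{(i)}$ be the empirical measure of $(X_t^{(i)})_{t\in I}$.

\begin{lemma}[One Block]\label{lem:block}
Suppose that $x\ge1/|I|$ and that $F_t^{(i+1)}$ is $(x,\gamma)$-close to $\pi_{i+1}$ for every $t\in I$. Then $F_I^{(i)}$ is $(\tau_ix,3\gamma+3)$-close to $\pi_i$.
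\end{lemma}
\begin{proof}
Let $|\psi|\le1$ and $\pi_i\psi^2\le v$. Put $y=q\tau_ix$ and $b=\sqrt{y/(v+y)}$, so that $qx/b^2=(v+y)/\tau_i$. Apply Theorem \ref{thm:offset} to $\pm(\psi-\pi_i\psi)$. Since $\|Y_+\|_q\le Cq$, Minkowski's inequality and \eqref{eq:offset} give
\[
\|F_I^{(i)}\psi-\pi_i\psi\|_q\le Cbv+C\,\frac yb\;\ell\Big(\frac{v+y}{\tau_i}\Big)^{3\gamma+3}\le C\,\Phi_{3\gamma+3}(v,y).\qedhere
\]
\end{proof}

\begin{lemma}[Inductive Error Bound]\label{lem:induct}
There are exponents $\gamma_i$, depending only on $L-i$, such that $F_t^{(i)}$ is $(A_i/n_i(t),\gamma_i)$-close to $\pi_i$ for all $i\le L$ and $t\ge T_i$. Moreover, for $i<L$, $q\ge\Lambda$ and $|\psi|\le1$,
\begin{equation}\label{eq:window}
\|F_I^{(i)}\psi-\pi_i\psi\|_q\le C\sqrt{q\tau_iA_{i+1}/|I|}.
\end{equation}
\end{lemma}
\begin{proof}
We begin with $i=L$. For bounded centred $\psi$, item (3) gives $\pi_L(\psi P_L^{2n}\psi)=O(2^{-2n/\tau_L})$. By reversibility and the spectral theorem, $P_L$ has norm at most $2^{-1/\tau_L}\le1-1/(2\tau_L)$ on centred functions. For $n$ steps of the stationary chain, (F1) then bounds the left side of \eqref{eq:close} by $C(\sqrt{qv\tau_L/n}+q\tau_L/n)$. By (F2) and item (3), level $L$ can be coupled to a stationary chain with a coupling time whose $L^q$ norm is at most $Cq\tau_L$. This proves the first claim with $\gamma_L=0$.

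Assume the first claim for level $i+1$, and let $\gamma=3\gamma_{i+1}+3$. Let $|\psi|\le1$ and $\pi_i\psi^2\le v$, and put
\[
s=|I|,\qquad Q=q\tau_iA_{i+1},\qquad y=Q/s.
\]
If $y\ge1$, the trivial bound $2$ suffices for both claims, so suppose $y<1$. Number the times of $I$ by $j=1,\dots,s$. At the $j$th of them, level $i+1$ has at least $j$ samples. For each $l\ge0$ with $2^{-l}s\ge Q$, let $I_l$ consist of the times with $2^{-l-1}s<j\le2^{-l}s$. There are at most $1+\log_2(1/y)$ such blocks, and fewer than $Q$ times are left over. Lemma \ref{lem:block} applies to $I_l$ with $x=2A_{i+1}/|I_l|$, and gives
\[
\Big\|\sum_{t\in I_l}\big(\psi(X_t^{(i)})-\pi_i\psi\big)\Big\|_q\le C\big(\sqrt{Qv\,2^{-l}s}+Q\big)\ell(v+y)^\gamma.
\]
Summing over the blocks and the leftover times,
\begin{equation}\label{eq:dyadic}
\|F_I^{(i)}\psi-\pi_i\psi\|_q\le C\big(\sqrt{vy}+y\log(e/y)\big)\ell(v+y)^\gamma.
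\end{equation}
Taking $v=1$ proves \eqref{eq:window}. For general $v$, note that
\[
\log\frac ey=\log\frac e{v+y}+\log\frac{v+y}y\le\Lambda\,\ell(v+y)+2\sqrt{\frac{v+y}y},\qquad\ell(v+y)\le2\,\ell(v+\Lambda y).
\]
So the right side of \eqref{eq:dyadic} is at most $C\Phi_{\gamma+1}(v,\Lambda y)$, and $\Lambda y=qA_i/s$. The choice $I=\{T_i,\dots,t\}$ proves the first claim with $\gamma_i=\gamma+1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:kernel} and Corollary \ref{cor:PS}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I=\{t+1,\dots,t+s\}$, $n=t+s-T_1$ and $\sigma^2=\tau_0/s+\Gamma/n$. We claim that
\begin{equation}\label{eq:moments}
\|\hat\pi_{s,t}(f)-\pi_0f\|_q\le C\sigma\sqrt q\qquad\text{for all }q\ge\Lambda.
\end{equation}
If $s\ge n/2$, this follows from \eqref{eq:window}. If $s<n/2$, then level $1$ has more than $n/2$ samples throughout $I$. By Lemma \ref{lem:induct} we may apply Lemma \ref{lem:block} with $x=1/s+2A_1/n$ and $v=1$. This gives \eqref{eq:moments} when $q\sigma^2\le1$, and otherwise \eqref{eq:moments} is trivial.

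Now take $q=r^2/(eC\sigma)^2$. If $q\ge\Lambda$, Markov's inequality bounds the probability in the theorem by $e^{-q}$. If $q<\Lambda$, then $e\tau e^{-q}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Translate $\Omega$ into $[0,1]^m$. By Lemma \ref{lem:induct} and \eqref{eq:plain}, the $L^q$ norm of $\sup_\Omega|(K_t^{(0)}-K_\infty^{(0)})e_\xi|$ is at most $CN^{-1/2}$ for every $\xi$. By (F3) and Minkowski's inequality in $L^{q/2}$,
\[
\|D(K_t^{(0)},K_\infty^{(0)})\|_q\le CN^{-1/2}\Big(\sum_{\xi\ne0}|\xi|^{-2}e^{-2|\xi|^2h}\Big)^{1/2}+C\sqrt h.
\]
The sum is $O(1)$ for $m=1$, $O(\log(1/h))$ for $m=2$, and $O(h^{1-m/2})$ for $m\ge3$. Take $h=N^{-2/\max(m,2)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PS}]
Apply Theorem \ref{thm:curv} to level $0$, with $0.9r$ in place of $r$. Writing $z=\alpha sr^2/k$, the probability there is at most $\min(1,2.36e^{-0.68z})\le2e^{-z/2}$. Since $|g|\le k/\alpha$, Lemma \ref{lem:induct} and \eqref{eq:plain} give, for $q\ge\Lambda$,
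\[
\|\bar\delta\|_q\le\frac{C\sqrt q}s\sum_{j=t+1}^{t+s}(j-T_1)^{-1/2}\le C\sqrt{\frac q{t+s-T_1}}.
\]
As in the proof of Theorem \ref{thm:main}, this yields $\P(3\bar\delta>0.1r)\le Ce^{-c(t+s-T_1)r^2}$. For the last assertion, apply Theorem \ref{thm:kernel} and Markov's inequality with $q$ a small multiple of $n_1(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:TV}}
In this subsection the constants may depend on all the data listed in the theorem. We first choose all the past times that the sampler will consult. If those that matter for $X_t^{(0)}$ are far from each other and from the start, then $X_t^{(0)}$ is almost an exact sample.

Call a set $B$ a \emph{clique} if $B\subset R(x)$ for all $x\in B$. Cliques of positive measure exist. Indeed, let $y,z\in R(x)$ with $V(x)\le V(y)\le V(z)$. The interval $H(V(z))$ contains $V(x)$ and $V(z)$, and hence $V(y)$. So $R(x)\cap\{V\ge V(x)\}$ is a clique. The same holds for $R(x)\cap\{V\le V(x)\}$, and one of these two sets has positive measure.

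A \emph{batch} is a list of $N$ points of $\Omega$, which we identify with its empirical measure.

\begin{lemma}[Good Batches]\label{lem:batch}
There are integers $N,m_0$, a number $\eta>0$, and for each $i<L$ a set of \emph{good} batches of $\pi_{i+1}^{\otimes N}$-measure at least $\frac12$, with the following properties. Every good batch meets every ring, and
\[
\beta\big(K^{(i)}[\theta_1]\cdots K^{(i)}[\theta_{m_0}]\big)\le1-\eta\qquad\text{for all good }\theta_1,\dots,\theta_{m_0}.
\]
\end{lemma}
\begin{proof}
Fix $i$, and choose a clique $B$ of positive measure on which $u_i$ varies by a factor of at most $2$. Let $\epsilon=\pi_i(B)/3$. By item (2), the function $g=\sum_n(K^n\one_B-\pi_i(B))$ is bounded, and $Kg-g=3\epsilon$ outside $B$. Call $\theta$ good if it meets $B$ and every ring, and $\sup_\Omega|K[\theta]g-Kg|\le\epsilon$. By Lemma \ref{lem:bracket}, the law of large numbers holds uniformly over each class $\mathcal C(\varphi)$. By \eqref{eq:psiz}, an i.i.d.\ batch is therefore good with probability tending to $1$ as $N\to\infty$.

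Let $\theta$ be good. Outside $B$ we have $K[\theta]g-g\ge2\epsilon$, so one step increases $g$ by at least $\epsilon$ with probability at least $\epsilon/(2\sup|g|)$. From inside $B$, one step goes to any given point of the batch in $B$ with probability at least $p/(2N)$. Take $m_0\ge2+2\sup|g|/\epsilon$, and fix a point of $\theta_{m_0}$ in $B$. From any starting point, with probability bounded below, the chain climbs until it enters $B$, stays in $B$, and ends at this point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
\emph{Step 1: a construction of the sampler.} Let $U$ consist of independent variables $U^{(i)}_{j,l}$, for $i<L$, $j\ge T_i$ and $l\ge1$, with $U^{(i)}_{j,l}$ uniform on $\{T_{i+1},\dots,j\}$. Run level $L$ independently of $U$. Once the levels above $i$ are constructed, read level $i+1$ at the times $U^{(i)}_{j,1},U^{(i)}_{j,2},\dots$ and cut the resulting sequence into batches. Set $Q_j(x,\cdot)=K^{(i)}[\theta](x,\cdot)$, where $\theta$ is the first batch that meets $R(x)$, or the first batch if none does. Given $U$ and the higher levels, run level $i$ as a Markov chain with kernels $Q_j$.

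Given only the higher levels, the $Q_j$ are independent. A uniform point of $R(x)$ in the first batch that meets $R(x)$ has law $F_j^{(i+1)}(\cdot\mid R(x))$, so $Q_j$ has conditional mean $K_j^{(i)}$. This construction therefore has the law of the equi-energy sampler.

Fix an integer $k\ge1$. Let $\mathcal S_0=(t)$, and let $\mathcal S_{i+1}$ be the list of the times
\[
U^{(i)}_{s-j,\,l},\qquad s\in\mathcal S_i,\quad1\le j\le k,\quad1\le l\le Nk.
\]
Thus $\mathcal S_i$ has $(Nk^2)^i$ entries. Call $\mathcal S_i$ \emph{separated} if its entries are at least $T_i+k$ and differ pairwise by at least $k$. We stop the construction at the first list that is not separated. Let $G_i(k)$ be the event that $\mathcal S_0,\dots,\mathcal S_i$ are separated. It depends only on $U$.

\emph{Step 2: separation is likely.} Write $\Pi(k)$ for a polynomial in $k$ that may change from line to line. We claim that
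\begin{equation}\label{eq:sep}
\P(G_L(k)^c)\le\Pi(k)\,\frac{\log^{L-1}(en)}n.
\end{equation}
Let $Z_{i,j}=\sum_{s\in\mathcal S_i}\log^j(en_i(s))/n_i(s)$. Condition on $\mathcal S_0,\dots,\mathcal S_i$ and suppose that $G_i(k)$ holds. The entries of $\mathcal S_{i+1}$ are then independent. If $s'$ is an entry generated by $s$, then $n_{i+1}(s')$ is uniform on $\{1,\dots,n'\}$ for some $n'\ge n_i(s)-k\ge n_i(s)/(k+1)$. It falls within distance less than $k$ of a given time with probability at most $2k/n'$. Also,
\[
\E\,\frac{\log^j(en_{i+1}(s'))}{n_{i+1}(s')}\le\frac{\log^{j+1}(en')}{n'}\le C(k+1)\frac{\log^{j+1}(en_i(s))}{n_i(s)}.
\]
Consequently
\[
\P(G_i(k)\setminus G_{i+1}(k))\le\Pi(k)\,\E[Z_{i,0};G_i(k)],\qquad\E[Z_{i+1,j};G_i(k)]\le\Pi(k)\,\E[Z_{i,j+1};G_i(k)].
\]
Iterating gives $\P(G_i(k)\setminus G_{i+1}(k))\le\Pi(k)\log^i(en)/n$ for $i<L$. Since $\P(G_0(k)^c)\le k/n$, this proves \eqref{eq:sep}.

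\emph{Step 3: separation gives almost exact samples.} Condition on a value of $U$ in $G_L(k)$. Let $\delta_i$ be the total variation distance between the law of $(X_s^{(i)})_{s\in\mathcal S_i}$ and that of independent draws from $\pi_i$. We claim that $\delta_i\le Ce^{-ck}$. For $i=L$, replacing one transition at a time and using item (3) gives $\delta_L\le|\mathcal S_L|\,2^{1-k/\tau_L}$.

Let $i<L$. Define $\tilde Q_j$ in the same way as $Q_j$, but using only the first $k$ batches. For $s\in\mathcal S_i$, put $M_s=\tilde Q_{s-k}\cdots\tilde Q_{s-1}$. These kernels are functions of disjoint parts of $\mathbf Y=(X_s^{(i+1)})_{s\in\mathcal S_{i+1}}$. Let $E$ be the event that, at each of the $k|\mathcal S_i|$ times involved, one of the first $k$ batches is good. It is also determined by $\mathbf Y$, and on it $\tilde Q_j=Q_j$ at these times.

Fix $x_0\in\Omega$. Given also the higher levels, the Markov property shows that the law of $(X_s^{(i)})_{s\in\mathcal S_i}$ is within
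\[
\min\Big(1,\ \one_{E^c}+\sum_{s\in\mathcal S_i}\beta(M_s)\Big)\qquad\text{of}\qquad\bigotimes_{s\in\mathcal S_i}M_s(x_0,\cdot).
\]
Both expressions are functions of $\mathbf Y$. At a cost of $2\delta_{i+1}$ we may therefore average them as if $\mathbf Y$ were i.i.d.\ with law $\pi_{i+1}$. In that case $\P(E^c)\le|\mathcal S_i|k2^{-k}$, and $\E\beta(M_s)\le(1-\eta2^{-m_0})^{\lfloor k/m_0\rfloor}$ by Lemma \ref{lem:batch}. Moreover the $\tilde Q_j$ are independent, and their mean is within $2^{-k}$ of $K_\infty^{(i)}$ in total variation, uniformly in the starting point. The mean of the product measure is thus within $|\mathcal S_i|(k2^{-k}+2^{1-k/\tau_i})$ of the product of copies of $\pi_i$. Hence $\delta_i\le2\delta_{i+1}+Ce^{-ck}$, which proves the claim.

\emph{Step 4: conclusion.} Let $k^*<n$ be the largest $k$ for which $G_L(k)$ holds, with $k^*=0$ if there is none. By Step 3 and \eqref{eq:sep},
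\[
\|\P(X_t^{(0)}\in\cdot)-\pi_0\|_{\TV}\le C\,\E e^{-ck^*}\le C\sum_{k\ge0}e^{-ck}\,\P(G_L(k+1)^c)\le C\,\frac{\log^{L-1}(en)}n.\qedhere
\]
\end{proof}

\subsection{Optimality of the Bounds}

\begin{example}[The order of $\Gamma$]\label{ex:Gamma}
Let $J$ be a positive multiple of $6$ and let $\epsilon=2^{-J}$. Take $\Omega=\{0,1\}$ with a single ring, $p=\frac12$, and $\pi_i(1)/\pi_i(0)=\epsilon^{i+1}$. Let each $P_i$ be the Metropolis--Hastings kernel for the common proposal $(1-\epsilon)\mathrm{Id}+\epsilon\pi_L$. Then $\rho_i(0,1)=1$ and $\rho_i(1,0)=\epsilon$. We have $K_\infty^{(i)}(x,0)\ge\epsilon/4$ for both $x$, so we may take $a=1$ and $\tau_i=4/\epsilon$. Start every level in state $1$ at time $1$.

Suppose that level $i+1$ visits $1$ at least $M$ times by time $M/\epsilon$, and let $S=2^jM/\epsilon$ with $j\ge0$. Between times $S$ and $2S$, level $i$ moves from $0$ to $1$ with probability at least $M/(4S)=2^{-j}\epsilon/4$, and from $1$ to $0$ with probability at most $\epsilon$. It therefore dominates a two-state Markov chain, not depending on $M$, whose stationary mass at $1$ is at least $2^{-j}/5$. By the ergodic theorem, with probability tending to $1$ as $M\to\infty$, level $i$ visits $1$ at least $M/(6\epsilon)$ times during $(S,2S]$. Summing over $0\le j<J$ gives $M'=JM/(6\epsilon)$ visits by time $M/\epsilon^2\le M'/\epsilon$.

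Level $L$ stays at $1$ for its first $N$ steps with probability at least $e^{-2\epsilon N}$. On this event, apply the argument above to levels $L-1,\dots,1$, and then to level $0$ with $j=0$. For $S=N\epsilon^{-L}(J/6)^{L-1}$ and $f=\one_{\{1\}}$, we get $\hat\pi_{S,S}(f)\ge\frac16$ with conditional probability tending to $1$. Since $\pi_0f\le\frac1{64}$, for all large $N$,
\[
\P\big(|\hat\pi_{S,S}(f)-\pi_0f|>\tfrac17\big)\ge\tfrac12e^{-2\epsilon N}\ge\tfrac12e^{-C(L)S/\Gamma}.
\]
So, for every $L$, the factor $\Gamma=\tau^{L+1}\log^{L-1}(e\tau)$ in Theorem \ref{thm:main} cannot be replaced by one of smaller order as $\tau\to\infty$.
\end{example}

\begin{example}[The prefactor]\label{ex:prefactor}
Let $L=1$ and $p=\frac12$. The states are $o$, traps $z_1,\dots,z_J$ and exits $y_1,\dots,y_J$, with
\[
V(o)=\tfrac34,\qquad V(z_j)=\tfrac j{4J},\qquad V(y_j)=1+\tfrac{j-1/2}{4J},\qquad H(v)=(v-1,v+1).
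\]
Thus $y_l\in R(z_j)$ exactly when $l\le j$, and all other pairs of states lie in each other's rings. Let $\pi_1$ give mass $1/(2J)$ to each exit, total mass $\delta$ to the traps, and the rest to $o$. Choose $\pi_0$ so that $u_0(z_j)=u_0(y_j)=M^ju_0(o)$. Here $\delta$ and $1/M$ are as small as we like in terms of $J$. Take $P_0=\mathrm{Id}$ and $P_1=(1-1/J)\mathrm{Id}+\pi_1/J$, and start level $1$ from $\pi_1$ at time $0$.

The limiting chain at level $0$ moves from $z_j$ to $y_j$, and from any state other than a trap to $y_J$, with probability at least $1/(4J)$. Moves into a trap or out of $y_J$ are negligible. After $100J$ steps it is thus at $y_J$ with probability at least $\frac12$. We may take $a=\frac13$, $\tau_0=100J$ and $\tau_1=J$.

Let $t=T_0=\lfloor J^2\log J\rfloor$ and $s=\lfloor J^{3/2}\rfloor$. The following statements hold with probability tending to $1$ as $J\to\infty$. By time $t$, level $1$ has made $(1+o(1))J\log J$ fresh draws. Collecting all the exits takes about $2J\log J$ draws, so some exit $y_j$ is unvisited. Start level $0$ at the corresponding trap $z_j$. Up to time $t+s$, level $1$ visits neither $y_j$ nor any trap, and so level $0$ stays at $z_j$. For $f$ the indicator of the traps, the error then exceeds $\frac12$, although $\tau_0/s+\Gamma/(t+s)=O(1/\log\tau)$. Whatever the value of $c$, the prefactor in Theorem \ref{thm:main} must therefore be at least a positive power of $\tau$.
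\end{example}

\begin{example}[The rates in Theorems \ref{thm:kernel} and \ref{thm:TV}]
This is a variant of examples in \cite{PS,AW}. Let every $\pi_i$ and every $P_i(x,\cdot)$ be uniform on a cube in $\R^m$, with a single ring. Start all levels at time $1$ in a set $B$ of measure $\frac12$. The numbers $b_i(n)=\P(X_n^{(i)}\in B)-\frac12$ satisfy
\[
b_i(1)=\tfrac12,\qquad b_L(n)=0\ \ (n>1),\qquad b_i(n+1)=\frac pn\sum_{j\le n}b_{i+1}(j)\ \ (i<L).
\]
Hence $b_0(n)\sim p^L(\log n)^{L-1}/(2(L-1)!\,n)$, which matches Theorem \ref{thm:TV}. When $L=1$, we have $D(K_t^{(0)},K_\infty^{(0)})=p\,W_d(F_t^{(1)},\pi_1)$. For i.i.d.\ uniform points, the mean of this distance has exactly the order given in Theorem \ref{thm:kernel}; see \cite{AKT,BL}.
\end{example}

\section{Discussion}\label{sec:disc}
In the worst case, the mixing times of the levels of an equi-energy sampler multiply. Several questions are left open.
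\begin{enumerate}
\item We have not tracked how $c$ depends on $a$ and $L$. Example \ref{ex:Gamma} rules out a cost polynomial in both $L$ and $\tau$ under our assumptions. Which conditions on the ladder would give one?
\item Example \ref{ex:prefactor} uses a starting point that depends on the higher level. We do not know whether the prefactor can be made constant when the starting points are deterministic.
\item The constant in Theorem \ref{thm:TV} is not explicit. What is its optimal dependence on the $\tau_i$?
\item Example \ref{ex:singular} has a discontinuous target density. Can \eqref{eq:pos} be replaced by a continuity assumption on the densities?
\end{enumerate}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:check}]
Write $K=K_\infty^{(i)}$. In both cases we verify Doeblin's condition for a power of $K$.

(a) The density $\pi_i$ is bounded, so for $x,y\in O$,
\[
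P_i(x,dy)\ge\min\Big(\varrho(x,y),\frac{\pi_i(y)\varrho(y,x)}{\pi_i(x)}\Big)dy\ge c\,\pi_i(dy).
\]
Also $K\ge(1-p)P_i$. The function $\phi=\min(1,d(\cdot,\Omega\setminus O))$ is $1$-Lipschitz, with $\phi\le\one_O$ and $\pi_i\phi>0$. By \eqref{eq:osc}, $\inf_xK^n(x,O)\ge\pi_i\phi/2$ for large $n$. Hence $K^{n+1}(x,\cdot)\ge c\,\pi_i(\cdot\cap O)$ for all $x$. This applies to $i=L$ as well, and $P_L$ is reversible.

(b) Here $u_i$ is bounded, and $\rho_i(x,y)\ge u_i(y)/\sup u_i$. Therefore $K(x,\cdot)\ge c\,\pi_i(\cdot\cap R(x))$ for all $x$. Apply Lemma \ref{lem:bracket} to the ring indicators, with the measure $\pi_i$ and width $a/2$. The sets $\{\psi^->0\}$ form a finite family of sets of positive measure, and each ring contains one of them. Let $B$ be a clique of positive measure. By irreducibility, $B$ can be reached from the restriction of $\pi_i$ to each set in the family. For $x\in B$ we have $K(x,\cdot)\ge c\,\pi_i(\cdot\cap B)$, so the chain can also wait in $B$. Thus $K^n(x,\cdot)\ge c\,\pi_i(\cdot\cap B)$ for some $n$ and all $x$.
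\end{proof}

\begin{example}[Curvature alone is not enough]\label{ex:singular}
We first construct a reversible kernel with positive curvature that never leaves the rationals.

On the circle $\R/\mathbb Z$, let $M_n(x,\cdot)$ be uniform on $\{y:10ny=nx\}$ and let $M_n^*(x,\cdot)$ be uniform on $\{y:ny=10nx\}$. Then $dx\,M_n(x,dy)=dy\,M_n^*(y,dx)$. Each kernel is carried by a grid of mesh at most $1/n$, which moves with $x$ at speed $\sigma=\frac1{10}$ or $\sigma=10$ respectively. Let $M$ be either kernel, let $w\ge0$ be smooth, and let $f$ satisfy $|f|\le1$ and $\mathrm{Lip}(f)\le1$. The function $Ef(x)=\int w(x,y)f(y)(M(x,dy)-dy)$ has almost everywhere the derivative
\[
\int\big((\partial_xw+\sigma\partial_yw)f+\sigma wf'\big)\,(M(x,dy)-dy).
\]
Comparing Riemann sums with integrals gives
\begin{equation}\label{eq:riemann}
|Ef|\le\frac{C_w}n,\qquad|(Ef)'(x)|\le2\sigma\,\mathrm{Lip}(f)\int w(x,y)\,dy+\frac{C_w}n.
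\end{equation}

Choose smooth even functions $1=\chi_0\ge\chi_1\ge\dots\ge0$ whose limit $\chi$ vanishes at every rational and satisfies $\int(1-\chi)\le0.01$. Let $w_j(x,y)=\frac12(\chi_{j-1}-\chi_j)(x)\,(\chi_{j-1}+\chi_j)(y)$. By telescoping,
\[
\chi(x)\chi(y)+\sum_j\big(w_j(x,y)+w_j(y,x)\big)=1.
\]
Moreover $\sum_j\int w_j(x,y)dy\le1$ and $\sum_j\int w_j(y,x)dy\le0.01$. Define
\[
S(x,dy)=\chi(x)\chi(y)\,dy+\sum_j\big(w_j(x,y)M_{n_j}(x,dy)+w_j(y,x)M^*_{n_j}(x,dy)\big),
\]
with the $n_j$ so large that the terms $C_w/n$ in \eqref{eq:riemann} sum to at most $0.01$. The measure $dx\,S(x,dy)$ is symmetric. By \eqref{eq:riemann}, we have $\mathrm{Lip}(Sf)\le0.41$, $|S1-1|\le0.01$ and $\mathrm{Lip}(S1)\le0.01$. So the Markov kernel $P=S/S1$ is reversible for the density $\pi_1\propto S1$ and has curvature greater than $\frac12$. It commutes with $x\mapsto-x$, and therefore induces a kernel with the same properties on $\Omega=[0,\frac12]$, where $\pi_1\le3$. Almost surely, it maps rationals to rationals and irrationals to irrationals.

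Now take $L=1$, a single ring, and the proposal $P$ at both levels. Let the density $\pi_0$ equal $\pi_1$ at irrational points and $\pi_1/2$ at rational points. Then $K_\infty^{(1)}=P$ and $K_\infty^{(0)}=(1-p)P+p\pi_1$, so all six assumptions of \cite[Theorem 7]{PS} hold. Start level $1$ at a rational point. For irrational $x$,
\[
K_t^{(0)}(x,\cdot)-K_\infty^{(0)}(x,\cdot)=p\big(\tfrac12F_t^{(1)}+\tfrac12\delta_x-\pi_1\big).
\]
Testing against $(\frac1{12}-|\cdot-x|)_+$ gives $D(K_t^{(0)},K_\infty^{(0)})\ge p/48$ for every $t$ and every choice of burn-in times.
\end{example}

\end{document}
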